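\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\saw}{\operatorname{saw}}

\title{Log-concavity and the capacity of the peak-limited Gaussian
multiple access channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We consider $n$ users who share a Gaussian channel with unit noise, each
with peak amplitude $A$. We prove that fair binary inputs achieve the whole
capacity region when $\pi^2/A^2 \geq \log(8n)+o(1)$, and fail to do so when
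$\pi^2/A^2 \leq \log(8n)-o(1)$, with explicit conditions for every $n$.
The proof uses a comparison with discrete Gaussian distributions, and an
extension of the Shepp--Olkin concavity theorem to log-concave noise. We also
find the sum capacity to within $o(1/n)$ at every fixed amplitude.
\end{abstract}

\section{Maximum entropy under peak constraints}
Finding the capacity of an additive noise channel amounts to maximising the
entropy of its output. For Gaussian noise and a power constraint the best input
is Gaussian, and since this family is closed under convolution, the same answer
serves for any number of users. Under a peak constraint the situation is
different. Smith \cite{smith} showed that the best input for one user has
finite support, and there is no reason for it to remain best when other
users are added.

We study the channel whose output is the sum of $n$ independent inputs in
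$[-A,A]$ and an independent standard normal variable $Z$. It is convenient to
rescale, so that the inputs lie in $[0,1]$ and the noise is $\sigma Z$.
Throughout, we write
\[ \sigma = \frac{1}{2A}, \qquad t = \frac{\pi^2}{A^2} = 4\pi^2\sigma^2 . \]

\begin{definition}
Write $h$ for differential entropy and $B_n$ for a Binomial$(n,1/2)$ variable.
Define
\[ C_n(A) = \sup h(X_1+\dots+X_n+\sigma Z) - h(\sigma Z), \qquad
J_n(A) = h(B_n+\sigma Z) - h(\sigma Z), \]
where the supremum is over independent $X_i$ with values in $[0,1]$.
\end{definition}
Thus $C_n(A)$ is the sum capacity, and $J_n(A)$ is the sum rate of fair binary
inputs. The capacity region is the closed convex hull of the rate vectors
$R \in \re_+^n$ which, for some such inputs, satisfy
\begin{equation} \label{eq:region}
\sum_{i \in I} R_i \leq h\Big(\sum_{i\in I} X_i + \sigma Z\Big) - h(\sigma Z)
\quad \mbox{for all } I \subseteq \{1,\dots,n\}
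\end{equation}
(see \cite{elgamal,mamandipoor}). Upper bounds on entropies of this kind
usually come from the Gibbs inequality.

\begin{example} \label{ex:gibbs}
For a positive function $q$ write $L_q(s) = -\ep \log q(s+\sigma Z)$. If $q$
is a probability density, then any bounded $S$ independent of $Z$ satisfies
\begin{equation} \label{eq:gibbs}
h(S+\sigma Z) \leq \ep L_q(S),
\end{equation}
with equality when $q$ is the density of $S+\sigma Z$. Take $q$ to be the
density of $B_1+\sigma Z$. Then $C_1(A)=J_1(A)$ whenever the maximum of $L_q$
over $[0,1]$ lies at the endpoints, which is the case up to $A \approx 1.67$
(see \cite{smith,sharma}).
\end{example}

For $n \geq 2$ the product measures do not form a convex set, so checking one
user at a time in this way gives only a necessary condition. Verd\'u
\cite{verdu} showed that fair binary inputs are optimal when the peaks are
sufficiently small. Ozel and Ulukus \cite{ozel} and Mamandipoor, Moshksar and
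Khandani \cite{mamandipoor} proved that optimal inputs have finite support.
Further results for two users are given by Ghavami and Lahouti
\cite{ghavami}. Zhou and Zhang \cite{zhou} review this work, and bound the
region for the equivalent optical intensity channel. To our knowledge it has
remained open how far binary inputs stay optimal as $n$ grows, and what the
sum capacity is beyond that point.

Even if the inputs are required to be binary, it is not clear that they should
be fair. For CDMA channels this was conjectured by Korada and Macris
\cite{korada} for Gaussian noise, and by Alishahi, Marvasti, Aref and Pad
\cite{alishahi} for symmetric noise; our channel is the case of one chip.
Without noise it is a theorem of Mateev \cite{mateev} and of Shepp and Olkin
\cite{shepp}, which has been strengthened as follows. For
$p \in [0,1]^n$, write $K_p$ for a sum of independent Bernoulli$(p_i)$
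variables.

\begin{theorem}[Hillion and Johnson \cite{hillion}] \label{thm:hj}
The Shannon entropy $H(K_p)$ is a concave function of $p$.
\end{theorem}

Also without noise, Ordentlich \cite{ordentlich} showed that among
\emph{symmetric} inputs on $[0,1]$ the differential entropy of the sum is
maximised by one uniform variable and $n-1$ fair bits. Finite alphabets are
studied by Kova\v{c}evi\'c \cite{kovacevic}.

Here we locate the amplitude at which binary inputs cease to be optimal, and
show that beyond it Ordentlich's inputs are asymptotically optimal, with no
assumption of symmetry.

\section{Unit convexity and main theorems}
If $L_q$ is convex, then the right-hand side of (\ref{eq:gibbs}) increases when
each input is pushed out to the endpoints of $[0,1]$ with its mean kept fixed.
In fact only chords of length one are needed.

\begin{definition}
For $L:\re\to\re$, $s\in\re$ and $x \in [0,1]$, write
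\[ \Gamma_L(s,x) = (1-x)L(s) + xL(s+1) - L(s+x). \]
We call $L$ unit convex if $\Gamma_L(s,x) \geq 0$ for all such $s$ and $x$.
\end{definition}

We will obtain unit convexity from a quantitative form of log-concavity.

\begin{definition}
For $\gamma>0$, a mass function $(b_k)$ whose support is a finite interval of
$\Z$ is $\gamma$-log-concave if $b_k^2 \geq e^{\gamma} b_{k-1}b_{k+1}$ for all
$k$. Equivalently, the sequence $b_k e^{\gamma k^2/2}$ is log-concave.
\end{definition}

Our principal result is the following.

\begin{theorem} \label{thm:main}
Let $n \geq 1$.
\begin{enumerate}
\item Suppose that $A_0>0$ satisfies
\begin{equation} \label{eq:suff}
\exp\left( \frac{\pi^2}{A_0^2}\cdot\frac{d+1}{2d^2} \right) \geq 8(n+1)d+3,
\quad \mbox{where } d = 1+\frac{1}{(n+1)A_0^2}.
\end{equation}
Then for every $A \leq A_0$ we have $C_n(A)=J_n(A)$, and the capacity region is
\[ \Big\{ R \in \re_+^n : \sum_{i\in I} R_i \leq J_{|I|}(A)
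\mbox{ for all } I \subseteq \{1,\dots,n\} \Big\}. \]
\item If $\exp(\pi^2/A^2) < 40n^2/(5n+6)$, then $C_n(A) > J_n(A)$.
\end{enumerate}
\end{theorem}

The two parts match as $n \to \infty$. Fair binary inputs are optimal at all
amplitudes below a window, and at none above it, and throughout this window
\[ \frac{\pi^2}{A^2} = \log(8n) + O\left(\frac{\log^2 n}{n}\right). \]
The window is already narrow for moderate $n$, as substitution in
Theorem \ref{thm:main} shows:
\begin{center}
\begin{tabular}{l|cccc}
$n$ & 2 & 10 & 100 & 1000 \\ \hline
optimal for $A \leq$ & 1.50 & 1.42 & 1.20 & 1.04 \\
not optimal for $A \geq$ & 2.08 & 1.53 & 1.22 & 1.05
\end{tabular}
\end{center}
The total signal-to-noise ratio $nA^2$ at the threshold tends to infinity, so
Part 1 is not a perturbation about zero power.

Our second result, which is used in proving the first, holds at every noise
level.

\begin{theorem} \label{thm:concave}
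If $N$ has a log-concave density and is independent of $K_p$, then $h(K_p+N)$
is a concave function of $p \in [0,1]^n$. If $N$ is also symmetric, the maximum
is attained at $p=(1/2,\dots,1/2)$.
\end{theorem}

This proves the one-chip case of the conjecture of \cite{korada,alishahi} for
all symmetric log-concave noise. We make no claim for other signature matrices.

By Theorem \ref{thm:main}, binary inputs fail at any fixed amplitude once there
are enough users. Our third result describes this regime.

\begin{theorem} \label{thm:asym}
For every fixed $A>0$, as $n \to \infty$,
\[ C_n(A) = \frac12 \log(1+nA^2) - \frac{c(A)}{n} + o\Big(\frac1n\Big),
\qquad c(A) = \frac13 + \sum_{l \geq 1} \frac{e^{-\pi^2 l^2/A^2}}{\pi^2 l^2}. \]
One uniform input and $n-1$ fair binary inputs attain this expansion.
\end{theorem}

These results leave some questions open. We do not identify the exact
transition point inside the window, nor the exact maximiser above it, and we
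treat only equal peaks.

The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:props} and
\ref{sec:maxent}. The technique of bounding an entropy by the linear functional
in (\ref{eq:gibbs}), and controlling that functional by log-concavity, was used
by Johnson \cite{johnson} for the Poisson distribution, and was combined with
the convex order by Yu \cite{yu}. The difficulty here is that the output
density need not be log-concave, because it carries a ripple from the integer
lattice. Proposition \ref{prop:compare} shows that the worst ripple comes from
a discrete Gaussian input, for which it can be computed. We prove Theorem
\ref{thm:concave} in Section \ref{sec:concave}, independently of the earlier
sections, and Theorem \ref{thm:asym} in Section \ref{sec:asym}.

All logarithms are natural, $D$ denotes relative entropy, and $\phi_\sigma$ is
the density of $\sigma Z$.

\section{Properties of $\gamma$-log-concave inputs} \label{sec:props}
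We begin with two standard facts. The second is a case of the comparison of
relatively log-concave distributions (see Whitt \cite{whitt}).

\begin{lemma} \label{lem:basic}
\begin{enumerate}
\item A sum of at most $n$ independent Bernoulli variables is
$\gamma$-log-concave for every $\gamma \leq 4/(n+1)$.
\item Let $P$ and $Q$ be mass functions on $\Z$ with equal means and finite
variances, where $P$ has finite support and $Q>0$. If $P/Q$ is log-concave and
supported on an interval, then $\var P \leq \var Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<k<n$, Newton's inequalities give
\[ b_k^2 \geq \Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big) b_{k-1}b_{k+1}
\geq \Big(1+\frac2n\Big)^2 b_{k-1}b_{k+1}. \]
Part 1 follows since $\log(1+2/n) \geq 2/(n+1)$.

In Part 2, the set where $P \geq Q$ is an interval $[\alpha,\beta]\cap\Z$ with
integer endpoints. Every term of $\sum_k (k-\alpha)(k-\beta)(P(k)-Q(k))$ is
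therefore non-positive. As the means agree, this sum equals $\var P-\var Q$.
\end{proof}

Given a $\gamma$-log-concave mass function $(b_k)$, we compare the two
functions
\begin{equation} \label{eq:qdef}
q(y) = \sum_k b_k \phi_\sigma(y-k), \qquad
q_0(y) = \sum_{k \in \Z} e^{-\gamma k^2/2} \phi_\sigma(y-k).
\end{equation}
We write $L=L_q$, $L_0 = L_{q_0}$ and $d=1+\gamma\sigma^2$. Completing the
square gives
\begin{equation} \label{eq:square}
\frac{\gamma k^2}{2} + \frac{(y-k)^2}{2\sigma^2}
= \frac{\gamma y^2}{2d} + \frac{d\,(k-y/d)^2}{2\sigma^2}.
\end{equation}

\begin{proposition} \label{prop:compare}
For each $s \in \re$ and $x\in(0,1)$ there is an $s'\in\re$ such that
$\Gamma_L(s,x) \geq \Gamma_{L_0}(s',x)$. In particular, if $L_0$ is unit convex
then so is $L$.
\end{proposition}
\begin{proof}
Let $P_y$ and $Q_y$ be the mass functions in $k$ obtained by normalising the
terms of the two sums in (\ref{eq:qdef}), and let $m(y)$ and $m_0(y)$ be their
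means. Differentiation gives
\begin{equation} \label{eq:score}
-\sigma^2 (\log q)''(y) = 1-m'(y), \qquad \sigma^2 m'(y) = \var P_y,
\end{equation}
and the same identities hold for $q_0$, $m_0$ and $Q_y$. Thus $m_0'>0$, and
$m_0(y+d)=m_0(y)+1$ by (\ref{eq:square}). We can therefore define a smooth
function $\tau$ by $m(y) = m_0(\tau(y))$.

The mass functions $P_y$ and $Q_{\tau(y)}$ have the same mean. Their ratio is
proportional to $b_k e^{\gamma k^2/2} e^{k(y-\tau(y))/\sigma^2}$, which is
log-concave. By Lemma \ref{lem:basic},
\begin{equation} \label{eq:lip}
0 \leq \tau'(y) = \frac{\var P_y}{\var Q_{\tau(y)}} \leq 1 .
\end{equation}

Let $T(u)=\min(u,x)-ux$ on $[0,1]$, and $T(u)=0$ elsewhere. Integrating by
parts, $\Gamma_L(s,x) = \int T(u) L''(s+u)\,du$. With $w = T*\phi_\sigma$,
Equation (\ref{eq:score}) then gives
\begin{equation} \label{eq:gap}
\sigma^2\, \Gamma_L(s,x) = \int w(y-s)\big(1-m'(y)\big)\,dy,
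\end{equation}
and likewise for $L_0$ and $m_0$.

The function $w$ is a convolution of log-concave functions, and so is
log-concave. Let $y_0$ maximise $w(\cdot-s)$, and put $c=\tau(y_0)-y_0$. For
$0<\lambda<\max w$, the set $\{y: w(y-s)>\lambda\}$ is a bounded interval
$(\alpha,\beta)$ containing $y_0$. By (\ref{eq:lip}) we have
$\tau(\beta) \leq \beta+c$ and $\tau(\alpha) \geq \alpha+c$, so that
\[ m(\beta)-m(\alpha) \leq m_0(\beta+c)-m_0(\alpha+c). \]
The shift $c$ does not depend on $\lambda$. Integrating over $\lambda$, we obtain
\[ \int w(y-s)\,m'(y)\,dy \leq \int w(y-s-c)\,m_0'(y)\,dy. \]
By (\ref{eq:gap}), the result holds with $s'=s+c$.
\end{proof}

To evaluate $L_0$ we use the theta function
$\theta_\kappa(u) = \sum_{l\in\Z}\kappa^{l^2}e^{2\pi i l u}$, for $0<\kappa<1$.
By Poisson summation, this is the density of a $N(0,v)$ variable modulo 1 when
$\kappa=e^{-2\pi^2 v}$. Jacobi's triple product states that
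\[ \theta_\kappa(u) = \prod_{j\geq1}(1-\kappa^{2j})
\,\big|1+\kappa^{2j-1}e^{2\pi i u}\big|^2, \]
and expanding the logarithm of each factor gives
\begin{equation} \label{eq:logtheta}
\log\theta_\kappa(u) = \mbox{const} + \sum_{l\geq1}
\frac{2(-1)^{l-1}\kappa^l}{l(1-\kappa^{2l})}\cos(2\pi l u).
\end{equation}

\begin{lemma} \label{lem:cos}
If $F(s)=\cos(\omega s)$ with $\omega \geq 0$, then
$|\Gamma_F(s,x)| \leq 2\omega x(1-x)$. If $\omega \leq 2\pi$, then also
$|\Gamma_F(s,x)| \leq 8x(1-x)$.
\end{lemma}
\begin{proof}
Since $\Gamma_F(s,x) = x(F(s+1)-F(s+x)) - (1-x)(F(s+x)-F(s))$, we have
\[ |\Gamma_F(s,x)| \leq 2x\Big|\sin\frac{\omega(1-x)}{2}\Big|
+ 2(1-x)\Big|\sin\frac{\omega x}{2}\Big| , \]
which gives the first bound. On $[0,2\pi]$, the derivative of the right-hand
side with respect to $\omega$ is
$2x(1-x)\cos(\omega/4)\cos(\omega(1-2x)/4) \geq 0$. Its value at $\omega=2\pi$
is $2\sin(\pi x) \leq 8x(1-x)$.
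\end{proof}

\begin{proposition} \label{prop:unit}
Write $\rho = \exp(-t(d+1)/(2d^2))$. If $1/\rho \geq 3+32d/\gamma$, then $L$ is
unit convex for every $\gamma$-log-concave $(b_k)$.
\end{proposition}
\begin{proof}
Put $\kappa=e^{-t/(2d)}$ and $\eta=e^{-t/(2d^2)}$, so that $\rho=\kappa\eta$
and $\kappa^2 \leq \rho<1/3$. By (\ref{eq:square}), $q_0(y)$ is proportional to
$e^{-\gamma y^2/(2d)}\theta_\kappa(y/d)$. Convolution with $\phi_\sigma$
multiplies $\cos(2\pi l y/d)$ by $\eta^{l^2}$, so (\ref{eq:logtheta}) gives
\[ L_0(s) = \mbox{const} + \frac{\gamma s^2}{2d}
+ \sum_{l\geq1}(-1)^l a_l \cos\frac{2\pi l s}{d}, \qquad
a_l = \frac{2\kappa^l\eta^{l^2}}{l(1-\kappa^{2l})}
\leq \frac{2\rho^l}{l(1-\rho)}. \]
The quadratic term contributes $\gamma x(1-x)/(2d)$ to $\Gamma_{L_0}(s,x)$. By
Lemma \ref{lem:cos}, the remaining terms contribute in absolute value at most
$x(1-x)$ times
\[ 8a_1 + \sum_{l\geq2}4\pi l a_l
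\leq \frac{16\rho}{1-\rho}+\frac{32\rho^2}{(1-\rho)^2}
= \frac{16\rho(1+\rho)}{(1-\rho)^2}
\leq \frac{16\rho}{1-3\rho} \leq \frac{\gamma}{2d}. \]
Hence $L_0$ is unit convex, and Proposition \ref{prop:compare} applies.
\end{proof}

\section{Maximum entropy result for binary inputs} \label{sec:maxent}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 1]
Fix $d$ as in (\ref{eq:suff}), and let $\lambda = A_0^2/A^2 \geq 1$. Choose
$\gamma = 4/(\lambda(n+1))$, so that $d = 1+\gamma\sigma^2$. Write $M$ for the
left-hand side of (\ref{eq:suff}). Since $M \geq e$,
\[ 1/\rho = M^\lambda \geq \lambda M \geq 3+8\lambda(n+1)d = 3+32d/\gamma, \]
which is the hypothesis of Proposition \ref{prop:unit}.

Take $k \leq n$ independent inputs $X_1,\dots,X_k$ in $[0,1]$, with means
$p=(p_1,\dots,p_k)$ and sum $S$. Let $q$ be the density of $K_p+\sigma Z$. By
Lemma \ref{lem:basic} and Proposition \ref{prop:unit}, $L=L_q$ is unit convex.
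Thus for each $i$ and every real $s$,
\[ \ep L(s+X_i) \leq (1-p_i)L(s)+p_iL(s+1). \]
Conditioning on the other summands, we can replace the $X_i$ by
Bernoulli$(p_i)$ variables one at a time without decreasing the expectation of
$L$. Using (\ref{eq:gibbs}) and then Theorem \ref{thm:concave},
\begin{equation} \label{eq:chain}
h(S+\sigma Z) \leq \ep L(S) \leq \ep L(K_p) = h(K_p+\sigma Z)
\leq h(B_k+\sigma Z).
\end{equation}
Fair binary inputs therefore maximise all the bounds in (\ref{eq:region})
simultaneously, which identifies the region.
\end{proof}

\begin{remark}
The first three steps of (\ref{eq:chain}) preserve the mean of every input.
Hence, for $A \leq A_0$, binary inputs remain optimal under any additional
constraints on the means, such as the average intensity constraints of optical
channels.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 2]
Start from fair binary inputs $\xi_1,\dots,\xi_n$, and let the last user send
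$1/2$ instead with probability $\varepsilon$. The output density becomes
$q_\varepsilon=(1-\varepsilon)q+\varepsilon r$, where $q$ and $r$ are the
densities of $B_n+\sigma Z$ and $B_{n-1}+1/2+\sigma Z$. Now
\[ h(q_\varepsilon) = (1-\varepsilon)\big(h(q)+D(q\|q_\varepsilon)\big)
+ \varepsilon\big(h(r)+D(r\|q_\varepsilon)\big). \]
Since relative entropy is non-negative and lower semicontinuous, we have
$h(q_\varepsilon)>h(q)$ for small $\varepsilon>0$ provided that
\begin{equation} \label{eq:kkt}
D(r\|q) > h(q)-h(r).
\end{equation}

To bound the left-hand side, reduce the output modulo 1. With
$\kappa=e^{-t/2}$, the densities $q$ and $r$ become $\theta_\kappa(u)$ and
$\theta_\kappa(u+1/2)$. By data processing and (\ref{eq:logtheta}),
\[ D(r\|q) \geq \int_0^1\theta_\kappa(u)
\log\frac{\theta_\kappa(u)}{\theta_\kappa(u+1/2)}\,du
= \sum_{l\geq 1 \text{ odd}} \frac{4\kappa^{l+l^2}}{l(1-\kappa^{2l})}
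\geq 4e^{-t}. \]

The right-hand side of (\ref{eq:kkt}) is the mutual information
$I(\xi_n;B_n+\sigma Z) \leq I(\xi_n;B_n)$. Let $U=2B_n/n-1$, so that
$\pr(\xi_n=1 \mid B_n) = (1+U)/2$, $\ep U^2=1/n$ and $\ep U^4 \leq 3/n^2$. Then
\[ I(\xi_n;B_n) = \sum_{j\geq1}\frac{\ep U^{2j}}{2j(2j-1)}
\leq \frac{\ep U^2}{2} + \Big(\log2-\frac12\Big)\ep U^4
\leq \frac{5n+6}{10n^2}. \]
Hence (\ref{eq:kkt}) holds when $e^t<40n^2/(5n+6)$.
\end{proof}

\section{Concavity of entropy in the Bernoulli parameters} \label{sec:concave}
We follow the scheme by which Hillion and Johnson \cite{hillion} proved Theorem
\ref{thm:hj}. The expression (\ref{eq:hess}) for the second derivative is
theirs, as is the inequality (\ref{eq:key}) in the noiseless case. They verify
that inequality using cubic inequalities for Bernoulli sums. To allow
log-concave noise, we derive it instead from the theory of Lorentzian
polynomials (see also Anari, Liu, Oveis Gharan and Vinzant \cite{anari}).

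Recall that $\mathcal{M} \subset \Z_+^k$ is M-convex if, whenever
$\alpha,\beta\in \mathcal{M}$ and $\alpha_i>\beta_i$, there is a $j$ with
$\alpha_j<\beta_j$ and $\alpha-e_i+e_j \in \mathcal{M}$.

\begin{theorem}[Br\"and\'en and Huh \cite{branden}, Theorems 2.25 and 2.30]
\label{thm:bh}
Let $P$ be a homogeneous polynomial of degree $m\geq2$, with non-negative
coefficients and M-convex support. Suppose that every partial derivative of
order $m-2$ is a quadratic form with at most one positive eigenvalue. Then $P$
is log-concave on the positive orthant.
\end{theorem}

\begin{lemma} \label{lem:lor}
If $(c_k, k\geq0)$ is a bounded, positive, log-concave sequence, then
\[ F(u,w) = \sum_{I\subseteq\{1,\dots,n\}}\ \sum_{l\geq0}
c_{|I|+l}\,\frac{u^l}{l!}\prod_{i\in I}w_i \]
is log-concave on $[0,\infty)^{n+1}$.
\end{lemma}
\begin{proof}
For $m \geq 2$, define
\[ P_m(v,u,w) = \sum_{|I|+l\leq m} c_{|I|+l}\,
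\frac{v^{m-|I|-l}}{(m-|I|-l)!}\,\frac{u^l}{l!}\prod_{i\in I}w_i . \]
Its support consists of all the integer points of a box with coordinate sum $m$,
and so is M-convex. A non-zero derivative of order $m-2$ is obtained by
differentiating once in each $w_i$ for $i$ in some set $I$, $l$ times in $u$,
and otherwise in $v$. With $r=|I|+l$ and $W = u+\sum_{i\notin I}w_i$, it equals
\[ \frac12\big(c_rv^2+2c_{r+1}vW+c_{r+2}W^2\big)
- \frac{c_{r+2}}{2}\sum_{i\notin I}w_i^2 . \]
The bracket has at most one positive eigenvalue, because
$c_{r+1}^2 \geq c_rc_{r+2}$, and subtracting a sum of squares preserves this
property. By Theorem \ref{thm:bh}, $P_m$ is log-concave. Finally,
$m!\,m^{-m}P_m(m,u,w) \to F(u,w)$ as $m\to\infty$, by dominated convergence.
\end{proof}

Suppose for now that the density $z$ of $N$ is everywhere positive. Fix
$p\in(0,1)^n$ and a direction $a\in\re^n$. Let $f$ be the density of $K_p+N$,
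and let $f^{(i)}$ and $f^{(ij)}$ be the densities obtained by omitting the
indicated Bernoulli summands. Define
\[ g = \sum_i a_i f^{(i)}, \qquad b = \sum_{i\neq j}a_ia_jf^{(ij)}, \]
where the second sum is over ordered pairs. For given $y$, we abbreviate
$f_j=f(y+j)$, $g_j=g(y+j)$ and $b=b(y)$.

\begin{lemma} \label{lem:key}
For every $y$, we have $f_0f_2\leq f_1^2$ and
\begin{equation} \label{eq:key}
b\,(f_1^2-f_0f_2) \leq 2g_0g_1f_1-g_0^2f_2-g_1^2f_0 .
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:lor} with $c_k=z(y+2-k)$, and consider
\[ G(s,u) = F(u,w(s))\prod_i(1-p_i), \qquad w_i(s)=\frac{p_i+sa_i}{1-p_i}. \]
Equivalently, $G$ is obtained by expanding
$e^{ux}\prod_i(1-p_i+(p_i+sa_i)x)$ in powers of $x$ and replacing $x^k$ by
$c_k$. It is smooth, and is log-concave for $u\geq0$ and small $|s|$. At the
origin,
\[ G=f_2,\quad G_u=f_1,\quad G_{uu}=f_0,\quad
G_s=g_1,\quad G_{su}=g_0,\quad G_{ss}=b. \]
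Hence the matrix
\[ G^2\,\nabla^2\log G =
\begin{pmatrix} bf_2-g_1^2 & g_0f_2-g_1f_1 \\
g_0f_2-g_1f_1 & f_0f_2-f_1^2 \end{pmatrix} \]
is negative semidefinite there. Its last diagonal entry gives the first claim.
Its determinant is non-negative, and dividing this by $f_2$ gives
(\ref{eq:key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Along the line $p+sa$, the first two derivatives of $f(y)$ at $s=0$ are
$g(y-1)-g(y)$ and $b(y-2)-2b(y-1)+b(y)$. Locally uniformly in $p$, we have
$|g_0| \leq C\min(f_0,f_1)$ and $|b| \leq C\min(f_0,f_1,f_2)$. Also $f|\log f|$
is integrable, since a log-concave density is bounded and has exponential
tails. We may therefore differentiate under the integral sign and translate
individual terms, to obtain
\begin{equation} \label{eq:hess}
-\frac{\partial^2}{\partial s^2}h(K_{p+sa}+N)\Big|_{s=0}
= \int\left(\frac{g_0^2}{f_0}-\frac{2g_0g_1}{f_1}+\frac{g_1^2}{f_2}
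- b\log\frac{f_1^2}{f_0f_2}\right)dy .
\end{equation}

We show that the integrand is non-negative. Put $r=\sqrt{f_0f_2}/f_1\in(0,1]$
and $E=g_0^2/f_0+g_1^2/f_2$. Since $2g_0g_1/f_1 \leq rE$, the first three terms
sum to at least $(1-r)E$, which settles the case $r=1$. If $r<1$, dividing
(\ref{eq:key}) by $f_1^2$ gives $b(1-r^2) \leq rE-r^2E$, that is
$b \leq rE/(1+r)$. As $0<\log(1/r^2) \leq (1-r^2)/r$, we deduce that
$b\log(1/r^2) \leq (1-r)E$, as required.

This proves concavity on the open cube, and by continuity on the closed cube.
A general log-concave $z$ is the almost everywhere limit of the positive
log-concave densities $z*\phi_\varepsilon$. For $\varepsilon \leq 1$ these
share a bound $Ce^{-c|y|}$, so the entropies converge and concavity passes to
the limit. Finally, if $N$ is symmetric then the entropy is unchanged when
every $p_i$ is replaced by $1-p_i$, so by concavity it is largest at the centre
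of the cube.
\end{proof}

\section{Sum capacity beyond the threshold} \label{sec:asym}
In this section $A$ is fixed, and $i$ denotes $\sqrt{-1}$. For a choice of $n$
inputs with sum $S$, write $Y=S+\sigma Z$ and define the deficit
\[ \delta_n = \frac12\log\big(2\pi e(n/4+\sigma^2)\big)-h(Y). \]
The corresponding sum rate is $\frac12\log(1+nA^2)-\delta_n$. We also write
\[ \Sigma = \sum_{l\neq0}\frac{e^{-tl^2}}{4\pi^2l^2}, \quad\mbox{so that}\quad
c(A) = 2\Big(\frac16+\Sigma\Big)<\frac12 . \]
Lemma \ref{lem:achieve} gives one half of Theorem \ref{thm:asym}. For the other
half, Lemma \ref{lem:fourier} bounds $\delta_n$ in terms of Fourier
coefficients, Lemma \ref{lem:symm} passes to symmetric inputs, and Lemma
\ref{lem:katona} handles the symmetric case. We use twice the variational
inequality
\begin{equation} \label{eq:dv}
D(P\|Q) \geq \ep_P F-\log\ep_Q e^{F}.
\end{equation}

\begin{lemma} \label{lem:achieve}
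For one uniform input and $n-1$ fair binary inputs,
$\limsup n\delta_n \leq c(A)$.
\end{lemma}
\begin{proof}
Write $m=n-1$ and $Y=B_m+W$, where $W$ is the uniform input plus the noise. The
fractional part $T$ of $W$ is uniform. If $\zeta_u$ has the law of
$\lfloor W\rfloor$ given $T=u$, and is independent of $B_m$, then
\[ h(Y) = \int_0^1H(B_m+\zeta_u)\,du
= H(B_m)+\int_0^1I(\zeta_u;B_m+\zeta_u)\,du . \]
Fix $u$ and $j\in\Z$, write $\zeta=\zeta_u$, and take $F$ in (\ref{eq:dv}) to be
linear with slope $\lambda=4(j-\ep\zeta)/m$. Since $\zeta$ has Gaussian tails,
\begin{align*}
D(B_m+j\,\|\,B_m+\zeta)
&\geq \lambda(j-\ep\zeta)-\frac{m\lambda^2}{8}
-\log\ep e^{\lambda(\zeta-\ep\zeta)} \\
&= \frac{2(j-\ep\zeta)^2}{m}+O(m^{-2}).
\end{align*}
Averaging over $j$ and $u$, Fatou's lemma gives
$\liminf m(h(Y)-H(B_m)) \geq 2\,\ep\var(W\mid T)$. For $l\neq0$ we have
$|\ep We^{2\pi ilW}| = e^{-tl^2/2}/(2\pi|l|)$. By Parseval's identity
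$\var\ep(W\mid T)=\Sigma$, and so $\ep\var(W\mid T)=1/12+\sigma^2-\Sigma$.

The binomial entropy satisfies $H(B_m)=\frac12\log(\pi em/2)+O(m^{-2})$ (see
Jacquet and Szpankowski \cite{jacquet}). Therefore
\[ \limsup n\delta_n \leq 2\Big(\frac14+\sigma^2\Big)
-2\Big(\frac1{12}+\sigma^2-\Sigma\Big) = c(A). \qedhere \]
\end{proof}

For the converse it is enough to consider inputs with $\delta_n\leq1/n$, along
some sequence $n\to\infty$, and we assume this from now on. Translate the
inputs $X_j$ into $[-1/2,1/2]$, and define
\[ \mu=\ep S,\quad \Delta=\frac n4-\var S,\quad
\psi_l=\ep e^{2\pi ilS},\quad \chi_l=\ep(S-\mu)e^{2\pi ilS}. \]
For fixed $l$, let $a_j=\ep e^{2\pi ilX_j}$ and
$b_j=\ep(X_j-\ep X_j)e^{2\pi ilX_j}$, so that
\begin{equation} \label{eq:prod}
\psi_l=\prod_ja_j, \qquad \chi_l=\sum_jb_j\prod_{k\neq j}a_k .
\end{equation}
For $|x| \leq 1/2$ we have
$|e^{2\pi ilx}-(-1)^l| \leq 2\pi|l|(1/2-|x|) \leq 4\pi|l|(1/4-x^2)$.
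Subtracting $(-1)^l$ from the exponential does not change $b_j$, and hence
\begin{equation} \label{eq:bounds}
\sum_j(1-|a_j|) \leq 4\pi|l|\Delta, \qquad
|\chi_l| \leq \sum_j|b_j| \leq 4\pi|l|\Delta .
\end{equation}

\begin{lemma} \label{lem:fourier}
We have $\Delta=O(1)$, $\psi_l\to0$ for each $l\neq0$, and
\[ \frac{n\delta_n}{2} \geq \Delta+\sum_{l\neq0}e^{-tl^2}|\chi_l|^2+o(1). \]
\end{lemma}
\begin{proof}
Let $G$ be normal with mean $\mu$ and variance $V=\var Y=n/4+\sigma^2-\Delta$.
Since $h(Y)=h(G)-D(Y\|G)$,
\begin{equation} \label{eq:split}
\delta_n \geq \frac{2\Delta}{n+4\sigma^2}+D(Y\|G).
\end{equation}
Thus $\Delta=O(1)$, $V\sim n/4$ and $D(Y\|G)\to0$. For $l \neq 0$ we have
$\ep e^{2\pi ilG}\to0$, so Pinsker's inequality shows that
$e^{-tl^2/2}\psi_l=\ep e^{2\pi ilY}\to0$.

Now apply (\ref{eq:dv}) with
\[ F(y)=\frac{(y-\mu)u(y)}{V}, \qquad
u(y)=\sum_{l\neq0}e^{-tl^2/2}\,\overline{\chi_l}\,e^{2\pi ily}. \]
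The function $u$ is real, and by (\ref{eq:bounds}) its Fourier coefficients are
absolutely summable, uniformly in $n$. Write
$Q=\int_0^1u^2=\sum_{l\neq0}e^{-tl^2}|\chi_l|^2$. Since
\[ \ep(Y-\mu)e^{2\pi ilY} = e^{-tl^2/2}(\chi_l+2\pi il\sigma^2\psi_l), \]
dominated convergence gives $V\ep F(Y)=Q+o(1)$.

Under the law of $G$, the non-zero frequencies of $u$ and $u^2$ contribute
amounts which are exponentially small in $V$. Hence $V\ep F(G)=o(1)$ and
$V\ep F(G)^2=Q+o(1)$. As $|F(G)|\leq C|G-\mu|/V$, the higher terms in the series
for $\ep e^{F(G)}$ total $O(V^{-3/2})$. We deduce that
$V D(Y\|G)\geq Q/2+o(1)$, and substitute this in (\ref{eq:split}).
\end{proof}

Multiply each $X_j$ by an independent fair sign, and use a star for the
quantities associated with the resulting symmetric inputs. The bounds
(\ref{eq:bounds}) hold for these inputs too.

\begin{lemma} \label{lem:symm}
We have $\Delta^*\leq\Delta$, and for each $l\neq0$, $\psi_l^*\to0$ and
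$|\chi_l^*|\leq|\chi_l|+o(1)$.
\end{lemma}
\begin{proof}
The first two claims hold because $\var X_j^*=\ep X_j^2$ and
$a_j^*=\operatorname{Re}a_j$.

For the third, choose $j$ to minimise $|a_j|$. If $a_j \neq 0$, then the
inequality $x\geq e^{-(1-x)/x}$ and (\ref{eq:bounds}) give
$|\psi_l|\geq\exp(-4\pi|l|\Delta/|a_j|)$. Since $\psi_l\to0$, it follows that
$a_j\to0$. Every term of $\chi_l$ in (\ref{eq:prod}) other than the $j$th
contains the factor $a_j$, and similarly for $\chi_l^*$. By (\ref{eq:bounds}),
\[ \chi_l=b_j\prod_{k\neq j}a_k+o(1), \qquad
\chi_l^*=b_j^*\prod_{k\neq j}\operatorname{Re}a_k+o(1). \]
Finally, $b_j^*=i\operatorname{Im}(b_j+a_j\ep X_j)$, so that
$|b_j^*|\leq|b_j|+o(1)$.
\end{proof}

The next lemma is known. The tail comparison behind it underlies Ordentlich's
theorem \cite{ordentlich}, and was linked to intersecting families by
Dzindzalieta, Ju\v{s}kevi\v{c}ius and \v{S}ileikis \cite{djs}.

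\begin{lemma} \label{lem:katona}
Let $R$ be a sum of $n+1$ independent variables in $[0,1]$, each symmetric
about $1/2$. If $R$ has no atoms, then $\ep(\lfloor R\rfloor-n/2)^2\leq n/4$.
\end{lemma}
\begin{proof}
Katona's theorem \cite{katona} states that if any two members of a family of
subsets of $\{1,\dots,n+1\}$ share at least $s\geq1$ points, and $n+s$ is even,
then the family has at most $2\sum_{k\geq(n+s)/2}\binom nk$ members.

Condition on the distances $x_j\in[0,1/2]$ of the summands from $1/2$, so that
$R=(n+1)/2+\sum_{j\in I}x_j-\sum_{j\notin I}x_j$ for a uniformly random set $I$.
Fix an integer $r$ with $n/2<r\leq n$. If two sets $I$ and $I'$ both give
$R>r$, then adding the two inequalities shows that $|I\cap I'|>2r-n-1$. Taking
$s=2r-n$, we obtain $\pr(\lfloor R\rfloor\geq r)=\pr(R>r)\leq\pr(B_n\geq r)$.
Both $\lfloor R\rfloor$ and $B_n$ are symmetric about $n/2$ and supported on
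$\{0,\dots,n\}$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
We apply Lemma \ref{lem:katona} to the symmetric inputs together with one
auxiliary variable. Let $W$ be an independent $N(1/2,2\sigma^2)$ variable,
reduced modulo 1 into $[-1/2,1/2)$. It has a symmetric density, with
$\ep e^{2\pi ilW}=(-1)^le^{-tl^2}$. The Fourier series of $x^2$ on this
interval gives $\ep W^2=1/12+2\Sigma$.

Put $R=S^*+W+(n+1)/2$ and $\saw(x)=x-\lfloor x\rfloor-1/2$. Then
$\lfloor R\rfloor-n/2=S^*+W-\saw(R)$, and expanding the square in Lemma
\ref{lem:katona} gives
\begin{equation} \label{eq:saw}
\Delta^*+2\,\ep S^*\saw(R) \geq \ep W^2+\ep\saw(R)^2-2\,\ep W\saw(R).
\end{equation}
Since $\psi_l^*\to0$ for all $l\neq0$, the law of $S^*+(n+1)/2$ modulo 1
converges weakly to the uniform law. The functions $x\mapsto\ep\saw(x+W)^2$ and
$x\mapsto\ep W\saw(x+W)$ are continuous and periodic, with means $1/12$ and
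$0$. The right-hand side of (\ref{eq:saw}) therefore tends to $1/6+2\Sigma$.

On the left-hand side, we average over $W$ and use the Fourier series
$\saw(x)=-\sum_{l\neq0}e^{2\pi ilx}/(2\pi il)$. This gives
\[ \Delta^*+\sum_{l\neq0}\frac{e^{-tl^2}|\chi_l^*|}{\pi|l|}
\geq \frac16+2\Sigma+o(1). \]
Now $|\chi_l^*|^2\geq|\chi_l^*|/(\pi|l|)-1/(4\pi^2l^2)$. By Lemmas
\ref{lem:fourier} and \ref{lem:symm}, with (\ref{eq:bounds}) justifying
dominated convergence,
\[ \frac{n\delta_n}{2} \geq \Delta^*+\sum_{l\neq0}e^{-tl^2}|\chi_l^*|^2+o(1)
\geq \frac16+\Sigma+o(1). \]
Hence $\liminf n\delta_n\geq c(A)$ for every sequence of inputs. Together with
Lemma \ref{lem:achieve}, this proves the theorem.
\end{proof}

\end{document}
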